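# Fixed points of Isbell and Kan adjunctions beyond quantales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Tang characterized the fixed-point category of the Isbell adjunction built on a two-variable adjunction enriched in a commutative quantale. We extend their theorem to every complete and cocomplete symmetric monoidal closed base, and show that its original form holds exactly when the base is a preorder. Over a quantale, the categories that occur are the complete ones. We determine which categories occur over Set. For Kan adjunctions they are the accessible categories with a strict initial object. For Isbell adjunctions the small ones are the small Cauchy complete categories. Without a size restriction they are the Cauchy complete categories axiomatizable in infinitary higher-order logic, and this last statement holds if and only if there is no proper class of measurable cardinals.

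## 1. Introduction

Let $\mathcal V$ be a complete and cocomplete symmetric monoidal closed category. Consider a two-variable adjunction of $\mathcal V$-categories,
$$\mathcal Z(x\circledast y,z)\cong \mathcal X(x,z\swarrow y)\cong \mathcal Y(y,x\searrow z).$$
Assume that $\mathcal X,\mathcal Y$ are cocomplete and have small dense full subcategories $\mathcal X_0,\mathcal Y_0$. They are then reflective in presheaf categories, hence complete.

For small $A,B$, a $\mathcal V$-functor $\varphi:A^{op}\otimes B\to\mathcal Z$ induces the *Isbell adjunction* $\varphi_\uparrow\dashv\varphi^\downarrow$ between $[A^{op},\mathcal Y]$ and $[B,\mathcal X]^{op}$:
$$(\varphi_\uparrow\mu)b=\int_a\varphi(a,b)\swarrow\mu a,\qquad (\varphi^\downarrow\nu)a=\int_b\nu b\searrow\varphi(a,b).$$
Let $\mathsf M\varphi$ be the full subcategory of those $\mu$ at which the unit is invertible.

If $\mathcal Z$ is cocomplete, a $\mathcal V$-functor $\psi:A^{op}\otimes B\to\mathcal Y$ induces the *Kan adjunction*. Its left adjoint $[B^{op},\mathcal X]\to[A^{op},\mathcal Z]$ is $\nu\mapsto\int^b\nu b\circledast\psi(-,b)$, and its fixed-point category is denoted $\mathsf K\psi$.

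### Previous results

Suppose $\mathcal V$ is a commutative quantale. Shen and Tang [ST] prove that $\mathcal C\simeq\mathsf M\varphi$ if and only if $\mathcal C$ is complete and there are a dense $\alpha:A\otimes\mathcal Y\to\mathcal C$ and a codense $\beta:B\otimes\mathcal X^{op}\to\mathcal C$ with
$$\mathcal C(\alpha(a,y),\beta(b,x))=\mathcal Z(x\circledast y,\varphi(a,b)).$$
In particular, the categories that occur are exactly the complete ones. Shen and Zhang [SZ, Theorem 4.16] treat distributors over a quantaloid. Lai and Shen [LS, Theorem 5.1] treat arbitrary adjunctions between complete quantaloid-enriched categories. The recent papers [G] and [LP] also work over quantales, where every adjunction is idempotent.

Over Set, Isbell [I] and Avery and Leinster [AL] characterize $\mathsf M\varphi$ when $\varphi$ is a hom-functor, and [AL] determines which limits it must then have. Lucyshyn-Wright [LW] classifies dual adjunctions between enriched algebraic categories, including those fixing certain free objects. Pavlovic and Hughes [PH] treat general profunctors, but replace fixed points by algebras and coalgebras. I know of no earlier determination of the fixed-point categories of general Set-valued profunctors.

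### New results

For a $\mathcal V$-functor $J:B\to\mathcal E$ with $B$ small and $\mathcal E$ complete, let $T_JX=\{\mathcal E(X,J-),J\}$ be the codensity monad. The *codensity locus* $\operatorname{Cod}J$ is the full subcategory of those $X$ for which $X\to T_JX$ is invertible. Thus $J$ is codense exactly when $\operatorname{Cod}J=\mathcal E$.

A *realization* of $\varphi$ consists of a complete $\mathcal V$-category $\mathcal D$, a dense $\alpha:A\otimes\mathcal Y_0\to\mathcal D$, an arbitrary $\beta:B\otimes\mathcal X_0^{op}\to\mathcal D$, and a $\mathcal V$-natural isomorphism
$$\mathcal D(\alpha(a,y),\beta(b,x))\cong\mathcal Z(x\circledast y,\varphi(a,b)).$$

**Theorem A (any base).**

1. Realizations exist, and every realization satisfies $\operatorname{Cod}\beta\simeq\mathsf M\varphi$. Hence $\mathcal C\simeq\mathsf M\varphi$ if and only if $\mathcal C\simeq\operatorname{Cod}\beta$ for some realization.
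2. A realization with $\beta$ codense exists if and only if $\varphi_\uparrow\dashv\varphi^\downarrow$ is idempotent. In that case, $\mathcal C\simeq\mathsf M\varphi$ if and only if $\mathcal C$ itself carries a realization with $\beta$ codense.
3. The condition in (2) holds for all two-variable adjunctions and all $\varphi$ if and only if $\mathcal V$ is a preorder.

For a quantale, part (2) with $\mathcal X_0=\mathcal X$ and $\mathcal Y_0=\mathcal Y$ is the theorem of Shen and Tang.

The proof of Theorem A is short. The main work is to find what replaces completeness when $\mathcal V=\mathbf{Set}$. Call a category a *nucleus* if it is equivalent to $\mathsf M\varphi$ for some $\varphi:A^{op}\times B\to\mathbf{Set}$. Other two-variable adjunctions over Set give no further categories, by (2.1) below.

We use the following logic. A presheaf $X$ on a small category $A$ is a structure on the set $|X|=\coprod_aX(a)$, with a unary predicate for each object and a binary relation for each morphism of $A$.

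- The *types* are generated from the type $o$ of elements by $\tau\mapsto P\tau$ (the full power set) and $\tau\mapsto\tau^I$ (for any set $I$).
- The atomic formulas are the relations of the structure, equality, $x\in y$, and $x=y(i)$.
- Formulas are closed under negation, set-indexed conjunction, and quantification over sets of variables.

A category is *higher-order axiomatizable* if it is equivalent to the full subcategory of a presheaf category on the models of one sentence. This covers models and homomorphisms in any many-sorted infinitary signature: replace operations by their graphs, and make each relation a sort with projections.

Let (M) be the statement that, for some cardinal $\kappa$, every $\kappa$-complete ultrafilter is principal. Equivalently, there is no proper class of measurable cardinals. It holds, for example, in Gödel's $L$.

**Theorem B (Isbell adjunctions over Set).**

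1. Every nucleus is Cauchy complete and higher-order axiomatizable.
2. The following are equivalent:
   - (a) (M);
   - (b) every Cauchy complete, higher-order axiomatizable category is a nucleus;
   - (c) $\mathbf{Set}$ is a nucleus.
3. Without assuming (M), every accessible category with a small codense subcategory is a nucleus. In particular, a small category is a nucleus if and only if it is Cauchy complete.

**Theorem C (Kan adjunctions over Set).**

1. A category is equivalent to $\mathsf K\psi$ for some $\psi:A^{op}\times B\to\mathbf{Set}$ if and only if it is accessible and has a strict initial object.
2. A category is equivalent to some $\mathsf K\psi$ built on a two-variable adjunction of locally presentable categories if and only if it is accessible.

Theorem B(2) should be compared with the Hedrlín–Kučera theorem (see [PT]): under (M), every concrete category embeds fully in the category of graphs. Here we need more than an embedding, since the image must be the *entire* fixed-point category. We do not classify large nuclei when (M) fails, and Theorems B and C concern only the base Set.

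We work in Gödel–Bernays set theory with global choice. Classes of objects are closed under isomorphism and are identified with full subcategories.

## 2. Proof of Theorem A

We use the basic facts about weighted limits and density from [K].

**Lemma 2.1.** Let $\mathcal D,\mathcal E$ be complete $\mathcal V$-categories, and let $J:B\to\mathcal D$ with $B$ small.

1. If $N:\mathcal D\to\mathcal E$ is fully faithful and continuous, then $\operatorname{Cod}J=N^{-1}\operatorname{Cod}(NJ)$, and $N$ induces an equivalence $\operatorname{Cod}J\simeq\operatorname{Cod}(NJ)$.
2. If $J$ is codense and $R:\mathcal D\to\mathcal E$ has a left adjoint $L$, then $\operatorname{Cod}(RJ)$ is the fixed-point category of $RL$.

*Proof.* In (1), $NT_J\cong T_{NJ}N$ compatibly with the units. Every object of $\operatorname{Cod}(NJ)$ is a weighted limit of $NJ$, so it lies in the essential image of $N$. In (2),
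$$T_{RJ}X\cong R\{\mathcal D(LX,J-),J\}\cong RLX,$$
again compatibly with the units. ∎

**Proof of A(1).** Put $\Phi((a,y),(b,x))=\mathcal Z(x\circledast y,\varphi(a,b))$. This is a $\mathcal V$-valued profunctor between the small categories $A\otimes\mathcal Y_0$ and $B\otimes\mathcal X_0^{op}$. Let $Jt=\Phi(-,t)$. Lemma 2.1(2), applied to the co-Yoneda embedding, gives $\operatorname{Cod}J=\mathsf M\Phi$.

In any realization, the nerve $N_\alpha d=\mathcal D(\alpha-,d)$ is fully faithful and continuous, and $N_\alpha\beta\cong J$. Hence $\operatorname{Cod}\beta\simeq\operatorname{Cod}J$.

It remains to give one realization with $\operatorname{Cod}\beta=\mathsf M\varphi$. Following [ST], use tensors to define $\iota(a,y)=A(-,a)\cdot y$ and $\iota^\dagger(b,x)=B(b,-)\cdot x$. By the Yoneda lemma,
$$[A^{op},\mathcal Y](\iota(a,y),\mu)\cong\mathcal Y(y,\mu a),\qquad [B,\mathcal X]^{op}(\nu,\iota^\dagger(b,x))\cong\mathcal X(x,\nu b).$$
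So the nerve of $\iota$ is postcomposition with the fully faithful nerve of $\mathcal Y_0\subseteq\mathcal Y$. Thus $\iota$ is dense, and likewise $\iota^\dagger$ is codense. Moreover,
$$\mathcal Y\big(y,(\varphi^\downarrow\iota^\dagger(b,x))a\big)\cong\int_{b'}\big[B(b,b'),\mathcal X(x,\varphi(a,b')\swarrow y)\big]\cong\mathcal Z(x\circledast y,\varphi(a,b)).$$
Therefore $([A^{op},\mathcal Y],\iota,\varphi^\downarrow\iota^\dagger)$ is a realization. Its codensity locus is $\mathsf M\varphi$ by Lemma 2.1(2). We have also shown
$$\mathsf M\varphi\simeq\mathsf M\Phi.\tag{2.1}$$

**Proof of A(2).** Suppose the adjunction is idempotent. Then $\mathsf M\varphi$ is reflective, with reflector $r$, and contains the image of $\varphi^\downarrow$. The nerve of $r\iota$ is the restriction of the nerve of $\iota$, so $(\mathsf M\varphi,r\iota,\varphi^\downarrow\iota^\dagger)$ is a realization. Its second functor is codense by Lemma 2.1(1).

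Conversely, suppose some realization has $\beta$ codense. Then $\operatorname{Cod}J$ is the essential image of $N_\alpha$, so it is closed under limits and contains the values of $J$. Hence $\mathsf M\varphi=N_\iota^{-1}\operatorname{Cod}J$ is closed under limits and contains the values of $\varphi^\downarrow\iota^\dagger$. Every $\varphi^\downarrow\nu$ is a weighted limit of $\varphi^\downarrow\iota^\dagger$, so it is fixed. This is idempotency. The last assertion now follows from (1).

**Proof of A(3).** If $\mathcal V$ is a preorder, so is the underlying category of every $\mathcal V$-category, and all adjunctions are idempotent.

For the converse, fix $v\in\mathcal V$ and let $u=v\times v$, with swap $\sigma$. Take $\mathcal X=\mathcal Y=\mathcal Z=\mathcal V$, in which the unit $I$ is dense. Let $A$ and $B$ be the unit $\mathcal V$-category, and let $\varphi=u$. Both adjoints are $[-,u]$.

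The unit of the adjunction at $I$ is the name $j:I\to[u,u]$ of the identity. By idempotency, $[j,u]$ is invertible. Let $\gamma:[u,u]\to[u,u]$ be conjugation by $\sigma$. Since $\gamma j=j$, we get $[\gamma,u]=1$. Composing with the transpose $u\to[[u,u],u]$ of evaluation gives $\mathrm{ev}\circ(\gamma\otimes1)=\mathrm{ev}$, so $\gamma=1$.

In particular $\sigma$ commutes with $(\pi_1,\pi_1):u\to u$, which forces $\pi_1=\pi_2$. So any two parallel morphisms into $v$ are equal. ∎

## 3. Standard facts

From now on $\mathcal V=\mathbf{Set}$. We write $\widehat C=[C^{op},\mathbf{Set}]$, and $T_JX=\lim_{X\to Jb}Jb$ is a limit over $X{\downarrow}J$. We use the following results.

**(F1)** A $\kappa$-accessible category is equivalent, by the nerve, to the category of $\kappa$-flat presheaves on its subcategory $C$ of $\kappa$-presentable objects [AR, 2.26]. A presheaf is $\kappa$-flat if and only if every map to it from a $\kappa$-presentable presheaf factors through a representable. A functor from the $\kappa$-flat presheaves to a cocomplete category that preserves $\kappa$-filtered colimits extends to a cocontinuous functor on $\widehat C$.

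**(F2)** An object $Y$ is *injective* with respect to a cone $(m_j:Z\to Z_j)_j$ if every map $Z\to Y$ factors through some $m_j$. An accessible, accessibly embedded full subcategory of a locally presentable category is the class of objects injective with respect to a set of small cones [AR, 4.17].

**(F3)** Comma categories of accessible functors, and inverters of natural transformations between accessible functors, are accessible [MP, 5.1.6]. A complete accessible category is locally presentable [AR, 2.47].

**(F4)** A *basic sentence* has the form $\forall\bar x(\chi\to\chi')$, where $\chi,\chi'$ are infinitary positive-existential first-order formulas. The models of a set of basic sentences in a many-sorted infinitary signature form an accessible category. Its sufficiently filtered colimits are computed sortwise [AR, 5.35].

**(F5)** Let $\lambda$ be infinite, and suppose every $\lambda^+$-complete ultrafilter is principal. Then the sets of cardinality at most $\lambda$ are codense in $\mathbf{Set}$. This is due to Isbell [I]; see [ABCPR, §3] for a proof. We write $\mathbb S_\lambda$ for a small category equivalent to the category of these sets.

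We also use that a functor with a right adjoint is initial, so restricting along it does not change limits.

By Lemma 2.1, **the nuclei are exactly the categories $\operatorname{Cod}J$, for $J$ a functor from a small category to a locally presentable one**, up to equivalence. Nuclei are closed under opposites, by transposing the profunctor.

## 4. Proof of Theorem C

For $J:B\to\mathcal E$ with $B$ small and $\mathcal E$ locally presentable, let $\operatorname{Den}J$ consist of the $Y$ for which $\operatorname{colim}_{Jb\to Y}Jb\to Y$ is invertible. This map is the counit of the realization–nerve adjunction $\widehat B\rightleftarrows\mathcal E$.

That adjunction is the Kan adjunction of $J$ for the copower $\mathbf{Set}\times\mathcal E\to\mathcal E$, with $A=1$. When $\mathcal E$ is a presheaf category, it is also the Kan adjunction of the Set-valued profunctor $\psi(a,b)=(Jb)(a)$. In both cases the fixed-point category is equivalent to $\operatorname{Den}J$.

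**Lemma 4.1.** Let $\mathcal K\subseteq\mathcal E$ be the injectivity class of a set of small cones $(m_{cj}:Z_c\to Z_{cj})_j$. Suppose that the injection $Y\to Y+W$ is never invertible when $W$ is the coproduct of a nonempty family of objects $Z_c$. Then $\mathcal K=\operatorname{Den}J$ for some $J$.

*Proof.* Choose a small dense full subcategory $B_0$ containing all the $Z_{cj}$. Call a map out of $Z_c$ *good* if it factors through some $m_{cj}$, and *bad* otherwise.

Form $B$ by adding to $B_0$ an object $z_c$ for each cone. The morphisms $z_c\to b$ with $b\in B_0$ are the good maps $Z_c\to b$. The only morphism into $z_c$ is the identity. Let $J$ extend the inclusion of $B_0$ by $Jz_c=Z_c$.

In $J{\downarrow}Y$, the bad maps are isolated objects. Each good map $Z_c\to Y$ has a morphism to an object of $B_0{\downarrow}Y$. By density, a cocone on $B_0{\downarrow}Y$ is induced by a unique map out of $Y$, and so it extends uniquely to the good maps. Hence
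$$\operatorname{colim}_{Jb\to Y}Jb\;\cong\; Y+\coprod_c\ \coprod_{\text{bad }Z_c\to Y}Z_c.$$
The counit is the identity on the summand $Y$. By the hypothesis, it is invertible exactly when there are no bad maps. ∎

**Necessity.** In both parts of the theorem, $\mathsf K\psi$ is the inverter of the unit of an adjunction between locally presentable categories. It is accessible by (F3). In part (1), every map into the empty presheaf is invertible. So the empty presheaf belongs to $\operatorname{Den}J$ and is a strict initial object there.

**Sufficiency in (1).** Let $\mathcal K$ be $\kappa$-accessible with a strict initial object, and let $\mathcal K'$ consist of the non-initial objects. An object receiving a map from an object of $\mathcal K'$ lies in $\mathcal K'$. So $\mathcal K'$ is closed under $\kappa$-filtered colimits. Also, in a $\kappa$-filtered diagram with non-initial colimit, the non-initial terms are cofinal. Thus $\mathcal K'$ is $\kappa$-accessible.

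By (F1), $\mathcal K$ is equivalent to the class of presheaves on some $C$ that are $\kappa$-flat or empty. This is the injectivity class of the following cones: for each nonempty $\kappa$-presentable $Z$, the cone of all maps from $Z$ to representables. Lemma 4.1 applies.

**Sufficiency in (2).** Identify $\mathcal K$ with the $\kappa$-flat presheaves on $C$, and take $\mathcal E=\widehat C\times\mathbf{Set}_*$. Let $S^0$ be the two-element pointed set. For each $\kappa$-presentable $Z$, including $\varnothing$, take the cone of all maps $(Z,S^0)\to(C(-,c),*)$. The injective objects are the $(Y,*)$ with $Y$ $\kappa$-flat. The hypothesis of Lemma 4.1 holds because of the second coordinate. ∎

## 5. The unconditional parts of Theorem B

The first lemma cuts a codensity locus down by a condition on the dual object.

**Lemma 5.1.** Let $J:B\to\mathcal E$ with $B$ small and $\mathcal E$ locally presentable. Let $G:[B,\mathbf{Set}]\to\mathbf{Set}_*$ be cocontinuous. Then there is a functor $J'$ from a small category to $\mathcal E\times\mathbf{Set}_*$ with
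$$\operatorname{Cod}J'=\{(X,*): X\in\operatorname{Cod}J,\ G(\mathcal E(X,J-))=*\}.$$

*Proof.* Define $H:B\to\mathbf{Set}_*$ by $Hb=\mathbf{Set}_*(G(B(b,-)),S^0)$. Writing $\mathcal E(X,J-)$ as the canonical colimit of representables gives
$$\lim_{X\to Jb}Hb\cong\mathbf{Set}_*\big(G(\mathcal E(X,J-)),S^0\big).\tag{5.1}$$

Let $B'$ be the disjoint union of $B$ and the one-object category $\mathbb Z/2$. Put $J'b=(Jb,Hb)$. Send the new object to $(1,\mathbf 3)$, where $\mathbf 3=\{*,+,-\}$ and $\mathbb Z/2$ acts by changing sign.

The second coordinate of $T_{J'}(X,W)$ is a product of two pointed sets, one for each summand of $B'$. The factor for $\mathbb Z/2$ is the set $E(W)$ of equivariant maps $\mathbf{Set}_*(W,\mathbf 3)\to\mathbf 3$. If $(X,W)\in\operatorname{Cod}J'$, the evaluation map $W\to E(W)$ is therefore surjective.

Suppose $w\in W$ is not the base point. The equivariant map $f\mapsto-f(w)$ is not an evaluation: test it on the map sending every point other than $*$ to $+$. Hence $W=*$.

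Finally $E(*)=*$, so $T_{J'}(X,*)=(T_JX,\lim_{X\to Jb}Hb)$. Now apply (5.1). ∎

**Proposition 5.2.** Let $J$ be as above, and let $\mathcal K\subseteq\mathcal E$ be accessible and accessibly embedded. Then $\mathcal K\cap\operatorname{Cod}J$ is a nucleus.

*Proof.* Choose cones for $\mathcal K$ by (F2). Let $FX$ be the cokernel, in pointed sets, of
$$\Big(\coprod_{c,j}\mathcal E(Z_{cj},X)\Big)_+\longrightarrow\Big(\coprod_c\mathcal E(Z_c,X)\Big)_+,$$
where $(-)_+$ adds a base point. The functor $F$ is accessible, and $FX=*$ exactly when $X\in\mathcal K$.

Take a large regular $\kappa$, let $A$ consist of the $\kappa$-presentable objects of $\mathcal E$, and let $N:\mathcal E\to\widehat A$ be the nerve. By (F1), $F\cong GN$ with $G$ cocontinuous. Put $\varphi(a,b)=\mathcal E(a,Jb)$. By Lemma 2.1,
$$\mathcal K\cap\operatorname{Cod}J\simeq\{\mu\in\mathsf M\varphi:G\mu=*\}.$$

Let $J^t:A^{op}\to[B,\mathbf{Set}]$ send $a$ to $\varphi(a,-)$. The Isbell adjunction identifies the opposite of the displayed category with
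$$\{\nu\in\operatorname{Cod}J^t:\ G([B,\mathbf{Set}](\nu,J^t-))=*\}.$$
This is a nucleus by Lemma 5.1, and nuclei are closed under opposites. ∎

**Proof of B(1).** The class $\mathsf M\varphi\subseteq\widehat A$ is closed under retracts, because a retract of an isomorphism is an isomorphism. So it is Cauchy complete.

Put $\Theta=\coprod_{a,b}\varphi(a,b)$ and $\tau=(Po)^\Theta$. Code a natural transformation $\mu\to\varphi(-,b)$ by the family of its fibres, with $\varnothing$ in the unused coordinates. This code has type $\tau$. Being such a code is expressed by an infinitary formula, as is the action of each morphism of $B$ on codes.

In the same way, a natural transformation $\varphi_\uparrow\mu\to\varphi(a,-)$ has a code of type $(P\tau)^\Theta$, and being such a code is expressed by a formula. The unit sends $x\in\mu(a)$ to the transformation whose fibre over $t\in\varphi(a,b)$ consists of the codes $z$ of maps $\mu\to\varphi(-,b)$ with $x\in z(t)$. Its bijectivity is therefore expressed by a sentence. ∎

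**Proof of B(3).** Let $\mathcal K$ be accessible with a small codense subcategory $B$. Embed $\mathcal K$ in $\widehat C$ by (F1), and let $J:B\to\widehat C$ be the restriction. A nerve preserves all existing limits, so $\mathcal K\subseteq\operatorname{Cod}J$. Proposition 5.2 applies.

A small Cauchy complete category is accessible [AR, 2.6] and is codense in itself. With B(1), this gives the last assertion. ∎

**Proof of (b)⇒(c)⇒(a) in B(2).** The first implication is clear. The second is an ultrafilter argument of the kind used by Kučera and Pultr [KP].

If $\mathbf{Set}$ is a nucleus, there is a fully faithful $F:\mathbf{Set}^{op}\to[B,\mathbf{Set}]$. Take an infinite $\kappa$ greater than the size of every $F(1)(b)$. Suppose a set $I$ carries a nonprincipal $\kappa$-complete ultrafilter.

Each $i:1\to I$ gives $F(i):F(I)\to F(1)$. Let $h_b(x)$ be the value that $F(i)_b(x)$ takes for almost all $i$. Then $h$ is natural, so $h=F(i_0)$ for some $i_0$.

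Let $\chi:I\to2$ be the characteristic function of $\{i_0\}$, and let $e_0,e_1:1\to2$ be the two points. By the definition of $h$, we have $hF(\chi)=F(e_0)$. But $F(i_0)F(\chi)=F(e_1)$, contradicting faithfulness. ∎

## 6. Closure properties under (M)

Assume (M) for the rest of the paper.

**Lemma 6.1.** Every set of objects of $\widehat C$ lies in a small codense full subcategory.

*Proof.* Take $\lambda=2^\rho$ for a sufficiently large $\rho$. Let $\mathcal S$ consist of the presheaves whose values have size at most $\lambda$. The right adjoint of evaluation at $c$ is $s\mapsto s^{C(c,-)}$, and it carries $\mathbb S_\lambda$ into $\mathcal S$. So evaluation $X{\downarrow}\mathcal S\to X(c){\downarrow}\mathbb S_\lambda$ has a right adjoint and is initial. By (F5), the canonical map $X(c)\to\lim_{X\to s}s(c)$ is bijective. ∎

Call a class of objects of an accessible category $\mathcal A$ *admissible* if it equals $U^{-1}(\operatorname{Cod}J)$, where $\mathcal E$ is locally presentable, $U:\mathcal A\to\mathcal E$ is accessible, and $J:B\to\mathcal E$ has small domain.

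By Lemma 2.1(1), we may take $\mathcal E$ to be a presheaf category. We may also assume that $B$ has a terminal object $t$ with $Jt=1$, since freely adding one does not change $T_J$.

Admissible classes are closed under inverse images along accessible functors. They are also closed under set-indexed intersections. Indeed, given $J_k:B_k\to\mathcal E_k$, define $J:\coprod B_k\to\prod\mathcal E_k$ by putting $J_kb$ in coordinate $k$ and $1$ elsewhere. Then $\operatorname{Cod}J=\prod\operatorname{Cod}J_k$.

**Proposition 6.2.** Every admissible class is a nucleus.

*Proof.* By (F1), we may regard $\mathcal A$ as the $\kappa$-flat presheaves in $\widehat C$, and $U$ as the restriction of a left adjoint $L:\widehat C\to\mathcal E$. Let $R$ be its right adjoint. The category $\mathcal E'$ of triples $e=(X,Y,X\to RY)$ has componentwise limits and colimits. It is locally presentable by (F3).

Choose a small codense $\mathcal S\subseteq\widehat C$ containing every $RJb$. Let $J':\mathcal S{\downarrow}RJ\to\mathcal E'$ send $(s,b,m)$ to $(s,Jb,m)$. Both projections
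$$e{\downarrow}J'\to X{\downarrow}\mathcal S,\qquad e{\downarrow}J'\to Y{\downarrow}J$$
have right adjoints. The first right adjoint sends $X\to s$ to the induced map $e\to J'(s,t,!)$. The second sends $Y\to Jb$ to the induced map $e\to J'(RJb,b,1)$.

So the two components of the unit $e\to T_{J'}e$ are the isomorphism $X\to\lim_{X\to s}s$ and the unit $Y\to T_JY$. Therefore $e\in\operatorname{Cod}J'$ if and only if $Y\in\operatorname{Cod}J$.

The triples with $X$ $\kappa$-flat and $LX\to Y$ invertible form an accessibly embedded subcategory equivalent to $\mathcal A$. Its intersection with $\operatorname{Cod}J'$ is equivalent to $U^{-1}(\operatorname{Cod}J)$. Apply Proposition 5.2. ∎

Let $\operatorname{Fam}\mathcal E$ be the category of families $(Y_i)_{i\in I}$. A morphism consists of a function $f:I\to I'$ and maps $Y_i\to Y'_{fi}$. The category $\operatorname{Fam}\widehat C$ is the category of presheaves on $C$ with a new initial object added.

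**Lemma 6.3.** If $\mathcal N\subseteq\widehat C$ is admissible, so is $\operatorname{Fam}\mathcal N\subseteq\operatorname{Fam}\widehat C$.

*Proof.* In a $\kappa$-filtered colimit of families, each member is the $\kappa$-filtered colimit of the members mapping to it. So $\operatorname{Fam}U$ is accessible whenever $U$ is an accessible functor between presheaf categories. It thus suffices to show that $\operatorname{Fam}(\operatorname{Cod}J)$ is a codensity locus.

Take $\lambda$ as in (F5). Let $B'$ consist of the families in $B$ indexed by objects of $\mathbb S_\lambda$, and let $J':B'\to\operatorname{Fam}\mathcal E$ apply $J$ to each member. For $Y=(Y_i)_{i\in I}$, an object $c$ of $Y{\downarrow}J'$ consists of
$$u:I\to s,\qquad (b_k)_{k\in s},\qquad (h_j:Y_j\to Jb_{u(j)})_{j\in I}.$$

The projection to $I{\downarrow}\mathbb S_\lambda$ has a right adjoint, obtained by setting every $b_k=t$. By (F5), the unit $Y\to T_{J'}Y$ is bijective on index sets. The $i$-th member of $T_{J'}Y$ is then $\lim_cJb_{u(i)}$.

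We claim that the functor $p_i:Y{\downarrow}J'\to Y_i{\downarrow}J$, $c\mapsto h_i$, is initial. Fix $h:Y_i\to Jb$. The category $p_i{\downarrow}h$ has an object $c_0$ given by $s=\{0,1\}$, $u^{-1}(1)=\{i\}$, $b_0=t$, $b_1=b$, $h_i=h$, and the identity of $b$.

Let $(c,\ \delta:b_{u(i)}\to b)$ be any object of $p_i{\downarrow}h$. Form $(c',\delta)$ by adding a point $\infty$ to $s$, putting $b_\infty=b_{u(i)}$, and sending $i$ to $\infty$ instead of $u(i)$. This object maps to $(c,\delta)$ by $\infty\mapsto u(i)$. It maps to $c_0$ by sending $s$ to $0$ and $\infty$ to $1$, using $\delta$ at $\infty$. So $p_i{\downarrow}h$ is connected, which proves the claim.

Hence the unit of $Y$ is the family of units $Y_i\to T_JY_i$, and $\operatorname{Cod}J'=\operatorname{Fam}(\operatorname{Cod}J)$. ∎

Fix $\lambda$ as in (F5). Let $\mathcal E_1$ be the presheaf category of triples $(V,Y,g)$, where $V$ is a set, $Y:\mathbb S_\lambda\to\mathbf{Set}$ is a functor, and $g:V\to Y(2)$ is a function. Call a triple *free* if it is isomorphic to one of the form
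$$Y=\mathbf{Set}(PV,-),\qquad g(v)=\{\xi\subseteq V:v\in\xi\}\in PPV=Y(2).$$
This encodes the free complete atomic Boolean algebra on $V$.

By (F5), the functor $W\mapsto\mathbf{Set}(W,-)$ from $\mathbf{Set}^{op}$ to $[\mathbb S_\lambda,\mathbf{Set}]$ is fully faithful. Functions $V\to PW$ correspond to functions $W\to PV$. So free triples have the following property.

> **(∗)** Every function $V\to PW$ extends along $g$ to a unique natural transformation $Y\to\mathbf{Set}(W,-)$.

**Lemma 6.4.** The free triples form an admissible class.

*Proof.* First let $m:Z\to Z'$ be any morphism in a presheaf category $\mathcal E$. We show that
$$\{X:\mathcal E(X,m)\text{ is surjective}\}$$
is admissible. Let $J$ be the inclusion of a small codense subcategory containing $Z$ and $Z'$. Let $G\nu$ be the cokernel of $\nu(Z)_+\to\nu(Z')_+$, which is cocontinuous in $\nu$. By Lemma 5.1, our class is the inverse image of a codensity locus under $X\mapsto(X,*)$.

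Applying this also to the diagonal $Z\to Z\times_{Z'}Z$ shows that bijectivity of $\mathcal E(X,m)$ defines an admissible class.

Now let $\Omega:\mathbb S_\lambda\to\mathbf{Set}$ be the inclusion. The fully faithful functor $W\mapsto\mathbf{Set}(W,-)=\Omega^W$ has left adjoint $\operatorname{Nat}(-,\Omega)$. So its essential image is the codensity locus of the functor $1\to[\mathbb S_\lambda,\mathbf{Set}]$ selecting $\Omega$.

A triple is free exactly when $Y$ lies in this image and the map $\operatorname{Nat}(Y,\Omega)\to2^V$ induced by $g$ is bijective. That map is $\mathcal E_1((V,Y,g),m)$ for the evident $m:(2,\Omega,\mathrm{id})\to(2,1,!)$. Both conditions are admissible. ∎

A *power theory* consists of a many-sorted infinitary signature, a set of basic sentences, and a set of *power axioms*. A power axiom designates sorts and function symbols which, by the basic sentences, form an object of $\operatorname{Fam}\mathcal E_1$. It requires every member of that family to be free.

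**Corollary 6.5.** The category of models and homomorphisms of a power theory is a nucleus.

*Proof.* By (F4), the models of the basic sentences form an accessible category, and each reduct functor to $\operatorname{Fam}\mathcal E_1$ is accessible. The power axioms define an admissible class by Lemmas 6.3 and 6.4. Apply Proposition 6.2. ∎

## 7. From higher-order logic to power theories

The following proposition and Corollary 6.5 give the remaining implication (a)⇒(b) of Theorem B(2). Note that a Cauchy complete class of presheaves is closed under retracts.

**Proposition 7.1.** Let $\theta$ be a higher-order sentence whose class of models $\mathcal K\subseteq\widehat A$ is closed under retracts. Then $\mathcal K$ is equivalent to the category of models of a power theory.

We cannot simply add predicates for the subformulas of $\theta$, because morphisms need not preserve them. Instead, we evaluate $\theta$ on all subpresheaves at once, each equipped with a device that records whether it has been collapsed. We then require $\theta$ to hold on those that are retracts.

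### Step 1. Constructions that preserve the category of models

Start with the equational theory of presheaves on $A$. We say that new sorts, functions and relations can be *adjoined* if they are described by an extension of the current power theory such that:

- every old model has an expansion to a new model;
- every homomorphism between the reducts of two new models lifts uniquely.

Such extensions can be iterated along set-indexed well-ordered chains. The category of models remains equivalent to $\widehat A$. We therefore regard sorts as functors of $X\in\widehat A$, function symbols as natural transformations, and relations as subfunctors.

A *sort over $I$* is a sort $V$ with a map to the sort $I$. A morphism $f:X\to X'$ induces *transition maps* $V_i\to V'_{fi}$ between fibres. Call $V$ *stable* if all its transition maps are surjective.

**(O1) Elementary constructions.** We can adjoin set-indexed products and disjoint unions of sorts. We can adjoin relations and subsorts defined by positive-existential formulas, and hence pullbacks. The usual axioms for all of these are basic. We can also adjoin any natural transformation or subfunctor that is, in each model, the unique solution of a set of basic sentences.

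**(O2) Double power sets.** For $V$ over $I$, a power axiom adjoins the free triple on each $V_i$. Homomorphisms lift uniquely by (∗). In particular we obtain a sort $\mathbb DV$ over $I$ and a map $g:V\to\mathbb DV$, with
$$(\mathbb DV)_i=PP(V_i),\qquad f(u)=\{\xi'\subseteq V'_{fi}: f^{-1}\xi'\in u\}.$$
Here the preimage is taken in $V_i$. The fibrewise Boolean operations and inclusion are positive-existentially definable from the action of $\mathbb S_\lambda$. The construction commutes with pullback along maps into $I$.

Given $c:C\to\mathbb DV$ over $I$, we can adjoin its fibrewise extension provided by (∗). The extension is characterized by equations, and it commutes with transition maps by the uniqueness in (∗). Its component at $2$ is
$$\bar c:\mathbb DC\to\mathbb DV,\qquad \bar c(w)=\big\{\xi\subseteq V_i:\{k\in C_i:\xi\in c(k)\}\in w\big\}.$$
This map is monotone, and $\bar c(\{C_i\})=\bigcap_{k\in C_i}c(k)$.

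Apply this to the map $C\to\mathbb D\varnothing$ whose values are the top elements. Its extension sends $w$ to the top element exactly when $C_i\in w$. So we can adjoin the relation "$C_i\in w$" on $\mathbb DC$.

**(O3) Inequalities for meets.** For any $c:C\to\mathbb DV$ over $I$, we can adjoin the relation
$$\bigcap_{k\in C_i}c(k)\subseteq u$$
on elements $u\in(\mathbb DV)_i$. Indeed, it is equivalent to
$$\exists w\in(\mathbb DC)_i\ \big(C_i\in w\ \wedge\ \bar c(w)\subseteq u\big).$$

**(O4) Meets and universal quantifiers over stable sorts.** Let $C$ be stable over $I$. The section $e(i)=\{C_i\}$ of $\mathbb DC$ is natural, because the transition maps of $C$ are surjective. It is the unique section with $C_i\in e(i)$ and $e(i)\subseteq g(k)$ for all $k\in C_i$. So it can be adjoined.

For $c:C\to\mathbb DV$ over $I$, composing $e$ with $\bar c$ gives the section $i\mapsto\bigcap_kc(k)$. Taking complements gives the section $i\mapsto\bigcup_kc(k)$.

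If $R\subseteq C$ has been adjoined, we can also adjoin $\{i:R_i=C_i\}$. By (O3), it is defined by
$$\bigcap_{k\in R_i}g(k)\subseteq e(i),$$
since the left side is the set of all supersets of $R_i$ in $C_i$.

**(O5) Covariant power sets.** Let $V$ be a sort, regarded as a sort over a point. By (O3), with base $I=\mathbb DV$, we can adjoin the subsort of those $u\in PPV$ satisfying
$$\bigcap\{g(v):u\subseteq g(v)\}\subseteq u.$$
These are exactly the sets ${\uparrow}S=\{\xi:S\subseteq\xi\}$ for $S\subseteq V$. We have $f({\uparrow}S)={\uparrow}f(S)$, and $v\in S$ if and only if ${\uparrow}S\subseteq g(v)$.

Thus we can adjoin the covariant power set $P^+V$ with its membership relation. The sort $\{(S,v):v\in S\}$ is stable over $P^+V$.

### Step 2. Probes

A *probe* in $X$ is a pair $q=(S,N)\in P^+|X|\times P^+(|X|^2)$ such that

- $S$ is a subpresheaf of $X$;
- for all $s,s'\in S$, either $s=s'$ or $(s,s')\in N$.

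Both conditions universally quantify a positive formula over a stable sort. By (O4), we can adjoin the sort $Q$ of probes. Write $S_q$ for the subpresheaf of $q$.

Call $q$ *dead* if $N$ meets the diagonal, and *alive* otherwise. Being dead is positive-existential. Every subpresheaf underlies an alive probe. In an alive probe, the restriction of $N$ to $S$ is the inequality relation.

If $f(q)$ is alive, then $q$ is alive and $f$ identifies no two elements of $S_q$. Therefore
$$f:S_q\to S_{f(q)}\ \text{ is an isomorphism whenever }f(q)\text{ is alive.}\tag{7.1}$$

### Step 3. Evaluating $\theta$ on probes

We show that we can adjoin the predicate
$$\operatorname{Sat}(q)\iff q\text{ is dead, or }S_q\models\theta.$$
The argument is a version of Morleyization.

Call a sort $F$ over $Q$ *rigid* if $F_q\to F'_{f(q)}$ is bijective whenever $f(q)$ is alive. A *property* on a rigid $F$ assigns a subset $W_q\subseteq F_q$ to every alive probe of every $X$, so that these bijections carry $W_q$ onto $W_{f(q)}$. Adding all elements over dead probes gives a subfunctor $W^+\subseteq F$. Call $W$ *expressible* if $W^+$ can be adjoined.

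By (O1), expressible properties are closed under set-indexed intersections. They are also closed under images and inverse images along maps of rigid sorts over $Q$. In each case, use the evident positive-existential formula in disjunction with "dead".

They are closed under complements too. If $W'$ is the complement of $W$, then $W'^+$ is a subfunctor, and it is the unique solution of the basic sentences
$$\text{dead}\to W'^+,\qquad \top\to W^+\vee W'^+,\qquad W^+\wedge W'^+\to\text{dead}.$$
So every infinitary first-order formula built from expressible properties, and interpreted fibrewise, defines an expressible property.

By induction on a type $\tau$, we now adjoin a rigid sort $F^\tau$. Its fibre over an alive $q$ is the set of objects of type $\tau$ over $S_q$, and its transition maps between such fibres are induced by (7.1).

- Put $F^o=\{(q,s):s\in S_q\}$. The relations of the presheaf structure are expressible by (7.1).
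- Let $F^{\tau^I}$ be the fibrewise $I$-th power of $F^\tau$.
- The sort $\mathbb DF^\tau$ is rigid. Being an atom of its fibre is first-order in the inclusion relation, hence is an expressible property $W$. Put $F^{P\tau}=W^+$. Over an alive probe, identify the atom $\{\xi\}$ with the subset $\xi\subseteq F^\tau_q$. A bijective transition map sends $\{\xi\}$ to $\{f\xi\}$. Membership $x\in\xi$ is expressed by $\{\xi\}\subseteq g(x)$.

All atomic formulas of the higher-order language are now expressible. Since $\theta$ involves only a set of types and subformulas, it defines an expressible property on the rigid sort $Q\to Q$. This gives $\operatorname{Sat}$.

### Step 4. Detecting retracts

Let $V$ be the sort over $Q$ with $V_q=\coprod_aX(a)\times S_q(a)$. For $q=(S,N)$, consider the following elements of $PP(V_q)$:

1. $\bigcup_{s\in S(a)}g(x,s)$, for $x\in X(a)$;
2. $\neg\big(g(x,s)\cap g(x,s')\big)$, for $x\in X(a)$ and $s,s'\in S(a)$ with $(s,s')\in N$;
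3. $\neg g(x,s)\cup g(x\cdot h,s\cdot h)$, for $(x,s)\in X(a)\times S(a)$ and $h:a'\to a$;
4. $g(s,s)$, for $s\in S$.

Each of the four index sorts can be adjoined by (O1). The maps from them to $\mathbb DV$ can be adjoined by (O4) in the first case, since $S(a)$ is stable, and by (O1) and (O2) in the others. Their disjoint union is a map $c:C\to\mathbb DV$ over $Q$. By (O3), we can adjoin
$$\operatorname{NoRet}(q)\iff\bigcap_{k\in C_q}c(k)=\varnothing.$$

Suppose $q$ is alive. A relation $\xi\subseteq V_q$ lies in this intersection exactly when it is total, single-valued, natural, and the identity on $S$. So $\operatorname{NoRet}(q)$ holds exactly when the inclusion $S_q\to X$ has no retraction.

### Step 5. The final axiom

So far the category of models is still equivalent to $\widehat A$. Add the basic sentence
$$\forall q\in Q\ \big(\operatorname{Sat}(q)\vee\operatorname{NoRet}(q)\big).$$
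The expansion of $X$ satisfies it if and only if every retract of $X$ satisfies $\theta$. Since $X$ is a retract of itself and $\mathcal K$ is closed under retracts, this holds if and only if $X\in\mathcal K$.

This proves Proposition 7.1 and completes the proof of Theorem B. ∎

**Corollary 7.2.** Under (M), every accessible category is a nucleus, and the Cauchy complete, higher-order axiomatizable categories are closed under taking opposites.

*Proof.* Accessible categories are Cauchy complete, and $\kappa$-flatness is expressed by an infinitary first-order sentence. The second assertion follows from Theorem B, because nuclei are closed under opposites. ∎

## References

[ABCPR] J. Adámek, A. Brooke-Taylor, T. Campion, L. Positselski, J. Rosický, *Colimit-dense subcategories*, arXiv:1812.10649.

[AL] T. Avery, T. Leinster, *Isbell conjugacy and the reflexive completion*, Theory Appl. Categ. 36 (2021), 306–347.

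[AR] J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[G] J. L. Gastaldi et al., *A calculus of types in Isbell nuclei*, arXiv:2606.03369.

[I] J. R. Isbell, *Adequate subcategories*, Illinois J. Math. 4 (1960), 541–552.

[K] G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Cambridge University Press, 1982.

[KP] L. Kučera, A. Pultr, *The category of compact Hausdorff spaces is not algebraic if there are too many measurable cardinals*, Proc. Third Prague Topological Symposium, Academia, 1972, 267–269.

[LP] H. Lai, B. Pang, *Concept lattices of Q-relations via diagonal and back-diagonal categories*, arXiv:2609.13809.

[LS] H. Lai, L. Shen, *Fixed points of adjoint functors enriched in a quantaloid*, arXiv:1601.00239.

[LW] R. B. B. Lucyshyn-Wright, *Dual adjunctions between enriched algebraic categories*, arXiv:2608.18358.

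[MP] M. Makkai, R. Paré, *Accessible Categories: The Foundations of Categorical Model Theory*, Contemp. Math. 104, AMS, 1989.

[PH] D. Pavlovic, D. J. D. Hughes, *Nucleus I: Adjunction spectra in recommender systems and descent*, arXiv:2004.07353.

[PT] A. Pultr, V. Trnková, *Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories*, North-Holland, 1980.

[ST] L. Shen, X. Tang, *Isbell adjunctions and Kan adjunctions via quantale-enriched two-variable adjunctions*, Appl. Categ. Structures, doi:10.1007/s10485-021-09654-w.

[SZ] L. Shen, D. Zhang, *Categories enriched over a quantaloid: Isbell adjunctions and Kan adjunctions*, arXiv:1307.5625.
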